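\documentclass[letterpaper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate,fullpage}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{utheorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\U}{\mathbb{U}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\BL}{\mathrm{BL}}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\lead}{lead}
\DeclareMathOperator{\supp}{supp}

\title{Algebraic Stability of Zigzag Persistence Modules via Pivots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The block stability theorem of Botnan and Lesnick underlies the stability
theory of zigzag persistence. In the sharp form due to Bjerkevik, it says that
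an $\eps$-interleaving between pointwise finite dimensional block decomposable
modules yields an $\eps$-matching between their barcodes. We give a short,
self-contained proof of the sharp form, in which the matching is written down
directly. We order one barcode by one endpoint and the other barcode by the
other endpoint, and take the pivots of a subspace determined by the
interleaving. For open blocks, the case where the original proof lost a factor
of $5/2$, this is the subspace on which the transposed interleaving matrices
are inverse to each other. The proof applies to infinite barcodes as it stands,
and uses neither Hall's marriage theorem nor any earlier stability theorem.
\end{abstract}

\section{Introduction}

\paragraph{Persistence Modules.}
Fix a field $k$. A \emph{persistence module} indexed by a poset is a functor
from that poset to $k$-vector spaces. It is \emph{pointwise finite dimensional
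(p.f.d.)} when all of these spaces have finite dimension. A p.f.d.\ module
indexed by $\R$ is classified by a multiset of intervals, its \emph{barcode}
\cite{CB}.

\paragraph{Algebraic Stability.}
Barcodes are useful in data analysis because they change little when the data
changes little \cite{CEH}. The algebraic form of this fact \cite{CCGGO,BaL}
says that an approximate isomorphism of $\R$-indexed modules, called an
\emph{$\eps$-interleaving}, gives an approximate bijection of barcodes, called
an \emph{$\eps$-matching}.

\paragraph{Zigzag and Block Decomposable Modules.}
In a \emph{zigzag module} \cite{CdS}, the linear maps alternate in direction.
To compare two such modules, Botnan and Lesnick \cite{BoL} extend them to the
poset $\U$ of compact intervals of $\R$. The extensions are direct sums of
modules supported on simple planar regions called \emph{blocks}, and so are the
interlevel set homology modules of Morse type functions \cite{CdSM,BoL}. The
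main result of \cite{BoL}, the \emph{block stability theorem}, turns an
$\eps$-interleaving of such modules into a $\frac52\eps$-matching. Bjerkevik
\cite{Bj} removed the factor $\frac52$.

\subsection{Our Results: A Direct Proof of Block Stability}

We give a new proof of the sharp theorem.

\begin{utheorem}[\cite{BoL,Bj}]
Let $M$ and $N$ be p.f.d.\ block decomposable modules, and let $\eps\ge0$.
\begin{enumerate}[(i)]
\item An $\eps$-interleaving of $M$ and $N$ yields an $\eps$-matching of
$\B(M)$ and $\B(N)$.
\item An $\eps$-matching of $\B(M)$ and $\B(N)$ yields an $\eps$-interleaving
of $M$ and $N$.
\end{enumerate}
Hence $d_I(M,N)=d_b(\B(M),\B(N))$.
\end{utheorem}

All of the difficulty is in (i). An interleaving is a pair of matrices $F,G$
whose rows and columns are indexed by blocks. For closed blocks they are
inverse to each other. For open blocks, after transposing, they are inverse to
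each other on each block that has to be matched. In both cases we form the
subspace
\[
R=\{(m,n)\mid n=Fm,\ m=Gn\}
\]
and match blocks according to the leading terms of its elements. Matched blocks
must satisfy four inequalities between their endpoints. Two come from the two
equations defining $R$, and two from the minimality of pivots. If one of the
blocks is too short for the minimality argument, then its shortness gives the
missing inequality. For half-open blocks, we do the same with the graph of $F$
in place of $R$.

Botnan and Lesnick ask whether the optimal constant can be reached by an
explicit matching \cite[Section 1]{BoL}. Our construction does this, using both
morphisms of the interleaving.

\subsection{Related Work}

The proof in \cite{BoL} treats the four types of blocks separately. Half-open
blocks are handled by the induced matching theorem of \cite{BaL}. Closed and
open blocks are converted, by Kan extensions and duality, into free and
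truncated free two-parameter modules. These are studied through an
interpolating module, whose structure is found by a Koszul homology
computation.

The simplest earlier proof known to us is Bjerkevik's \cite{Bj}. For open
blocks, he orders the blocks by an auxiliary function, shows that certain
matrix products are triangular, and deduces Hall's condition from a rank
inequality. The marriage theorem for infinite graphs then gives an injection in
each direction, and a further combinatorial argument merges the two into one
matching. Together with the results of \cite{BoL} on the other three types,
this gives the sharp theorem. We keep the starting point of \cite{Bj}, which is
to record an interleaving as two scalar matrices, and we split these by type as
in \cite{BoL,Bj}. The steps from the triangularity argument onward are replaced
by Proposition~\ref{prop:quadrants}, which also covers closed blocks.

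The closest work in method is that of Moy \cite{Moy}. For $\R$-indexed modules
with finite barcodes, he shows that the pivots of one interleaving morphism
form an $\eps$-matching when columns are ordered by birth and rows by death.
He reaches infinite barcodes by approximation. Our treatment of half-open
blocks, Proposition~\ref{prop:strips}, is this result, with infinite barcodes
handled directly. The same recipe fails for open blocks
(Example~\ref{ex:graph}), and the new idea here is to take the pivots of $R$
instead. Lemma~\ref{lem:pivot}, on pivots, is classical linear algebra. It
underlies the Bruhat decomposition and the uniqueness of the persistence
pairing \cite{CEM}.

\subsection{Outline}

Sections~\ref{sec:prelim} and~\ref{sec:blocks} give definitions, state the
theorem precisely, and prove its converse. Section~\ref{sec:apps} recalls the
applications. Section~\ref{sec:pivots}, the heart of the paper, constructs
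matchings from pairs of matrices, and Section~\ref{sec:proof} applies the
construction to an interleaving. Section~\ref{sec:disc} discusses the limits of
the method.

\section{Preliminaries}\label{sec:prelim}

Fix $\eps\ge 0$. For $p,q\in[-\infty,\infty]^2$, we write $p\le q$ if
$p_i\le q_i$ for $i=1,2$, and $p\ll q$ if $p_i<q_i$ for $i=1,2$. We write
$p+\eps$ for $(p_1+\eps,p_2+\eps)$, where $\pm\infty+\eps=\pm\infty$.

\paragraph{$\U$-Indexed Modules.}
Let $\U=\{p\in\R^2\mid p_1+p_2\ge0\}$, ordered by $\le$. The point $p$ stands
for the interval $[-p_1,p_2]$, so this is the poset $\U$ of \cite{BoL} with the
sign of the first coordinate changed. From now on, modules are indexed by $\U$,
and $\varphi_M(p,q):M_p\to M_q$ denotes an internal map. For an order-convex
set $I\subset\U$, the module $k_I$ is $k$ on $I$ and $0$ elsewhere, with
identity maps inside $I$.

\paragraph{Interleavings.}
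The shift $M(\eps)$ is given by $M(\eps)_p=M_{p+\eps}$. An
\emph{$\eps$-interleaving} is a pair of morphisms $f:M\to N(\eps)$ and
$g:N\to M(\eps)$ such that, for all $p\in\U$,
\[
g_{p+\eps}f_p=\varphi_M(p,p+2\eps),\qquad
f_{p+\eps}g_p=\varphi_N(p,p+2\eps).
\]
In \cite{BoL}, modules are first extended by zero to the plane. This gives the
same notion, because $\U$ is upward closed.

\paragraph{Matchings.}
We regard the copies of an element in a multiset as distinct. A
\emph{matching} of multisets $\B$ and $\C$ is a subset of $\B\times\C$ in which
no element occurs twice. Call $I\subset\U$ \emph{long} if it contains both $p$
and $p+2\eps$ for some $p$, and \emph{short} otherwise. (Short sets are called
$2\eps$-trivial in \cite{BoL}.) An \emph{$\eps$-matching} of two multisets of
order-convex sets is a matching that covers every long element on both sides,
and in which $k_I$ and $k_J$ are $\eps$-interleaved for each matched pair
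$(I,J)$. The distances $d_I$ and $d_b$ are the infima of the $\eps$ for which
there is an $\eps$-interleaving and an $\eps$-matching, respectively.

\section{Block Decomposable Modules}\label{sec:blocks}

\paragraph{Blocks.}
A \emph{block} is a set
\[
I=\{p\in\U\mid \ell(I)\le p\ll r(I)\}
\]
whose corners $\ell(I)$ and $r(I)$ are as in one row of the following table.
\[
\begin{array}{c|c|c|c|c}
\text{type}&\text{name in \cite{BoL}}&\ell(I)&r(I)&\text{endpoints}\\ \hline
\mathbf{c}&[a,b]_\BL&(-b,a)&(\infty,\infty)&a<\infty,\ b>-\infty\\
\mathbf{co}&[a,b)_\BL&(-\infty,a)&(\infty,b)&-\infty\le a<b<\infty\\
\mathbf{oc}&(a,b]_\BL&(-b,-\infty)&(-a,\infty)&-\infty<a<b\le\infty\\
\mathbf{o}&(a,b)_\BL&(-\infty,-\infty)&(-a,b)&-\infty<a<b<\infty
\end{array}
\]
The first row allows $a>b$, and infinite endpoints are written with round
brackets in \cite{BoL}. The table is symmetric under exchanging the two
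coordinates of $\U$. The type records which coordinates of $r(I)$ are finite.
We will use that
\begin{equation}\label{eq:block}
\text{if $\ell_1(I)$ is finite, then $r_2(I)=\infty$.}
\end{equation}

\paragraph{Shapes.}
The \emph{shape} of $I$ records which of the four numbers
$\ell_1(I),\ell_2(I),r_1(I),r_2(I)$ are finite. Each shape belongs to one of
three families.
\begin{itemize}
\item \emph{Upper blocks} are the blocks of type $\mathbf c$. All of them are
long.
\item \emph{Lower blocks} are the remaining blocks with
$\ell(I)=(-\infty,-\infty)$. These are the blocks of type $\mathbf o$ and the
half-open blocks with an infinite endpoint. Such a block is long exactly when
$r_1(I)+r_2(I)>4\eps$.
\item \emph{Strips} are the half-open blocks with $a$ and $b$ finite. Such a
block is long exactly when $a+2\eps<b$.
\end{itemize}

\paragraph{Close Blocks.}
For blocks $I$ and $J$, write $J\le I+\eps$ if $\ell(J)\le\ell(I)+\eps$ and
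$r(J)\le r(I)+\eps$. Two blocks, or two points, are \emph{close} if
$J\le I+\eps$ and $I\le J+\eps$. So close blocks have the same shape, and their
finite endpoints differ by at most $\eps$.

\begin{lemma}\label{lem:sandwich}
Let $I,J,I'$ be blocks with $J\le I+\eps$ and $I'\le J+\eps$. If $p\in\U$
satisfies $\ell(I)\le p$ and $p+2\eps\ll r(I')$, then $p\in I$,
$p+\eps\in J$, and $p+2\eps\in I'$.
\end{lemma}

\begin{proof}
From $\ell(I)\le p$ we get $\ell(J)\le p+\eps$, and then
$\ell(I')\le p+2\eps$. From $p+2\eps\ll r(I')$ we get $p+\eps\ll r(J)$, and
then $p\ll r(I)$.
\end{proof}

\begin{lemma}\label{lem:close}
If the blocks $I$ and $J$ are close, then $k_I$ and $k_J$ are
$\eps$-interleaved.
\end{lemma}

\begin{proof}
Let $f_p$ be the identity if $p\in I$ and $p+\eps\in J$, and zero otherwise.
The naturality square for $p\le q$ commutes trivially unless $p\in I$ and
$q+\eps\in J$. In that case $J\le I+\eps$ gives $q\in I$ and $p+\eps\in J$, so
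all four maps are identities. Define $g$ symmetrically. If $p$ and $p+2\eps$
lie in $I$, then $p+\eps\in J$ by Lemma~\ref{lem:sandwich}. Hence
$g_{p+\eps}f_p=\varphi_{k_I}(p,p+2\eps)$ for all $p$, and likewise for the
other composite.
\end{proof}

\paragraph{Block Stability.}
A module $M$ is \emph{block decomposable} if $M\cong\bigoplus_{I\in\B(M)}k_I$
for a multiset $\B(M)$ of blocks, its \emph{barcode}. The barcode is unique
\cite{Az}, although our proof works with any chosen decomposition. Such an $M$
is p.f.d.\ exactly when each point of $\U$ lies in finitely many blocks of
$\B(M)$.

\begin{theorem}[Block Stability]\label{thm:main}
If p.f.d.\ block decomposable modules $M$ and $N$ are $\eps$-interleaved, then
there is a matching of $\B(M)$ and $\B(N)$ that covers all long blocks and
pairs only close blocks. By Lemma~\ref{lem:close}, it is an $\eps$-matching.
\end{theorem}

This contains the statement in \cite{BoL}: matched blocks are
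$\eps$-interleaved and of the same type, and the threshold $5\eps$ used there
for type $\mathbf o$ is lowered to $2\eps$. The converse is immediate. Given an
$\eps$-matching, take the direct sum of the interleavings of the matched pairs,
and use zero maps on the unmatched blocks, all of which are short.

\section{Applications of the Block Stability Theorem}\label{sec:apps}

We recall two known consequences \cite{BoL,Bj}, neither of which is used below.

\paragraph{Zigzag Modules.}
Botnan and Lesnick associate to each p.f.d.\ zigzag module $V$ a p.f.d.\ block
decomposable module $E(V)$, whose blocks correspond bijectively to the
intervals of $V$. Both distances between zigzag modules are defined by passing
to $E(V)$. Theorem~\ref{thm:main} and its converse therefore give $d_I=d_b$ for
zigzag modules.

\paragraph{Reeb Graphs.}
An $\eps$-interleaving of Reeb graphs induces an $\eps$-interleaving of their
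degree $0$ interlevel set homology modules. Passing from blocks to level set
barcodes at most doubles the bottleneck distance. So the bottleneck distance
between the degree $0$ level set barcodes is at most twice the interleaving
distance between the graphs.

\section{Matchings from Pivots}\label{sec:pivots}

This section involves only linear algebra.

\subsection{Pivots of a Subspace}

Let $\B$ and $\C$ be sets, each with a total order $\preceq$. Let $k\B$ be the
vector space with basis $\B$. For $m\in k\B$, let $\supp m$ be the finite set
of basis elements occurring in $m$, and let $\lead m$ be the largest of them.
We set $\lead 0=\bot$, a symbol smaller than all basis elements. The same
notation applies to $\C$. For a subspace $R\subset k\B\oplus k\C$, put
\[
\Lambda=\{(\lead m,\lead n)\mid (m,n)\in R\}.
\]

\begin{lemma}\label{lem:pivot}
For $(I,J)\in\Lambda$ with $I,J\ne\bot$, the following are equivalent:
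\begin{enumerate}[(i)]
\item $J$ is the least element of $\C\cup\{\bot\}$ with $(I,J)\in\Lambda$;
\item $I$ is the least element of $\B\cup\{\bot\}$ with $(I,J)\in\Lambda$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $(m,n)\in R$ have leading terms $(I,J)$. If (i) fails, some $(m',n')\in R$
has leading terms $(I,J')$ with $J'\prec J$. Subtract a multiple of $(m',n')$
from $(m,n)$ to cancel $I$. The result has leading terms $(I',J)$ with
$I'\prec I$, so (ii) fails. The other direction is symmetric.
\end{proof}

We call such a pair $(I,J)$ a \emph{pivot} of $R$. By the lemma, the pivots
form a matching of $\B$ and $\C$.

\paragraph{Standing Assumptions.}
For the rest of this section, $\B$ and $\C$ are multisets of points of
$[-\infty,\infty)^2$. We order $\B$ by the \emph{first} coordinate and $\C$ by
the \emph{second}, breaking ties arbitrarily. We are given linear maps
$F:k\B\to k\C$ and $G:k\C\to k\B$ whose matrix entries satisfy
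\begin{equation}\label{eq:support}
F_{JI}\ne0\ \Longrightarrow\ J\le I+\eps,\qquad
G_{IJ}\ne0\ \Longrightarrow\ I\le J+\eps.
\end{equation}
By the choice of orders, this implies
\begin{equation}\label{eq:lead}
J\in\supp Fm\ \Longrightarrow\ J_1\le(\lead m)_1+\eps,\qquad
I\in\supp Gn\ \Longrightarrow\ I_2\le(\lead n)_2+\eps.
\end{equation}

\subsection{The Matching for Upper and Lower Blocks}

\begin{proposition}\label{prop:quadrants}
Fix $c\in(-\infty,\infty]$, and call a point $x$ \emph{long} if $x_1+x_2<c$.
Suppose that
\begin{enumerate}[(a)]
\item $GF(I)=I$ for each long $I\in\B$, and $FG(J)=J$ for each long $J\in\C$;
\item for each long point $x$ of either multiset, only finitely many points $y$
of the other satisfy $y\le x+\eps$.
\end{enumerate}
Then each long point of $\B$ or $\C$ is matched to a close point by the pivots
of
\[
R=\{(m,n)\mid n=Fm,\ m=Gn\}.
\]
\end{proposition}

\begin{proof}
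Everything is symmetric under exchanging $\B$ with $\C$, $F$ with $G$, and the
two coordinates. So it suffices to treat a long $I\in\B$.

For $(m,n)\in R$, we have $m=0$ if and only if $n=0$. Thus whenever
$(I,J)\in\Lambda$, we have $J\ne\bot$, and \eqref{eq:lead} gives
\[
J_1\le I_1+\eps,\qquad I_2\le J_2+\eps.
\]
By (a), $(I,F(I))\in R$. So $(I,J^*)\in\Lambda$ for $J^*=\lead F(I)$, and
$J^*_2\le I_2+\eps$ by \eqref{eq:support}. Any $J\preceq J^*$ with
$(I,J)\in\Lambda$ therefore satisfies $J\le I+\eps$. By (b) there are finitely
many such $J$. The least one gives a pivot $(I,J)$, and
\[
J_2\le I_2+\eps.
\]

It remains to show that $I_1\le J_1+\eps$. If $J$ is long, this is the mirror
image of the inequality just proved, since $(I,J)$ is the only pivot containing
$J$. If $J$ is not long, then
\[
I_1+I_2<c\le J_1+J_2\le J_1+I_2+\eps.
\]
As $c>-\infty$, the number $I_2$ is finite, and cancelling it gives
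$I_1<J_1+\eps$.
\end{proof}

\begin{example}\label{ex:graph}
The equation $m=Gn$ cannot be dropped from the definition of $R$. Take
$\eps=1$, $c=-4$, $\B=\{I,I'\}$, and $\C=\{J\}$, where $I=J=(0,-10)$ and
$I'=(-1,-3)$. In Section~\ref{sec:proof}, these points represent the open
blocks $(0,10)_\BL$ and $(-1,3)_\BL$. Let $F(I)=F(I')=J$ and $G(J)=I$. The
hypotheses hold, since $I'$ is not long. The only pivot of the graph of $F$ is
$(I',J)$, which pairs distant points and misses $I$. The subspace $R$ is
spanned by $(I,J)$ and gives the right answer.
\end{example}

\subsection{The Matching for Strips}

For finite multisets, the next result is due to Moy \cite{Moy}. We write
$\delta$ for the identity matrix.

\begin{proposition}\label{prop:strips}
Let $\B$ and $\C$ consist of points of $\R^2$, and call a point $x$ \emph{long}
if $x_1+2\eps<x_2$. Suppose that
\begin{enumerate}[(a)]
\item $(GF)_{I'I}=\delta_{I'I}$ whenever $I_1+2\eps<I'_2$, and
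$(FG)_{J'J}=\delta_{J'J}$ whenever $J_1+2\eps<J'_2$;
\item for each $t\in\R$, only finitely many points $x$ of $\B$ or $\C$ satisfy
$x_1\le t<x_2$.
\end{enumerate}
Then each long point of $\B$ or $\C$ is matched to a close point by the pivots
of
\[
R=\{(m,n)\mid n=Fm\}.
\]
\end{proposition}

\begin{proof}
Let $I\in\B$ be long, and let $\lead m=I$. By (a), $I$ has the same coefficient
in $GFm$ as in $m$. So $Fm\ne0$, and by \eqref{eq:lead}, $J=\lead Fm$ satisfies
$J_1\le I_1+\eps$ and
\begin{equation}\label{eq:Ilong}
I_2\le J_2+\eps.
\end{equation}
Then $J_1\le I_1+\eps<J_2$, so by (b) only finitely many $J$ arise as $m$
varies. The least one gives a pivot $(I,J)$ satisfying \eqref{eq:Ilong}.

Next let $J\in\C$ be long. Consider the vectors $m$ with $\lead Fm=J$ and
$(\lead m)_1\le J_1+\eps$. By (a) and \eqref{eq:support}, $G(J)$ is one of
them. From any such $m$, delete the terms $I$ with $I_2+\eps<J_2$. This does
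not raise $\lead m$, and by \eqref{eq:support} it does not change $\lead Fm$.
The remaining terms satisfy $I_1\le J_1+\eps<I_2$, so by (b) they lie in a
finite set independent of $m$. Hence $\lead m$ attains a least value $I$, and
$(I,J)$ is a pivot with
\begin{equation}\label{eq:Jlong}
I_1\le J_1+\eps.
\end{equation}

Finally, every pivot $(I,J)$ satisfies $J\le I+\eps$. The first coordinate
follows from \eqref{eq:lead}, and the second from $J\preceq\lead F(I)$ and
\eqref{eq:support}. If $I$ and $J$ are both long, \eqref{eq:Ilong} and
\eqref{eq:Jlong} now show that they are close. If only $I$ is long, then
\eqref{eq:Ilong} implies \eqref{eq:Jlong}, because
$I_1<I_2-2\eps\le J_2-\eps\le J_1+\eps$. If only $J$ is long, then
\eqref{eq:Jlong} implies \eqref{eq:Ilong}, because
$I_2\le I_1+2\eps\le J_1+3\eps<J_2+\eps$.
\end{proof}

\section{Proof of the Block Stability Theorem}\label{sec:proof}

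\subsection{The Matrices of an Interleaving}

\begin{lemma}\label{lem:hom}
Let $I$ and $J$ be blocks, and let $h:k_I\to k_J(\eps)$ be a nonzero morphism.
Then $h_p$ is the same scalar for all $p\in I$ with $p+\eps\in J$. Moreover,
$r(J)\le r(I)+\eps$, and if $I$ and $J$ have the same type, then
$\ell(J)\le\ell(I)+\eps$.
\end{lemma}

\begin{proof}
We have $k_J(\eps)=k_K$ for
$K=\{p\in\U\mid\ell(J)-\eps\le p\ll r(J)-\eps\}$. The set $I\cap K$ is closed
under coordinatewise maxima, so by naturality $h$ is constant on it. Since the
constant is nonzero, naturality also forbids a point of $K\setminus I$ above a
point of $I\cap K$, and a point of $I\setminus K$ below a point of $I\cap K$.

Fix $p\in I\cap K$. By symmetry we need only check first coordinates. If
$r_1(J)-\eps>r_1(I)$, then $(r_1(I),p_2)\in K\setminus I$ lies above $p$, which
is forbidden. Now suppose that the types agree and $\ell_1(J)-\eps>\ell_1(I)$.
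Then $r_2(J)=\infty$ by \eqref{eq:block}, so $r_2(I)=\infty$ too. Choose real
numbers $s,t$ with $\ell_1(I)\le s<\ell_1(J)-\eps$ and $t\ge\max(p_2,-s)$. Then
$(s,t)\in I\setminus K$ lies below $(p_1,t)\in I\cap K$, which is also
forbidden.
\end{proof}

Let $(f,g)$ be an $\eps$-interleaving of the p.f.d.\ modules
$M=\bigoplus_{I\in\B(M)}k_I$ and $N=\bigoplus_{J\in\B(N)}k_J$. Let $F_{JI}$ be
the scalar of the component $k_I\to k_J(\eps)$ of $f$, with $F_{JI}=0$ if that
component is zero. Define $G_{IJ}$ from $g$ in the same way. Thus $f_p$ is the
submatrix of $F$ with columns $I\ni p$ and rows $J\ni p+\eps$, and similarly
for $g_p$.

Fix a shape, and let $\B\subset\B(M)$ and $\C\subset\B(N)$ consist of the
blocks of that shape. By Lemma~\ref{lem:hom}, \eqref{eq:support} holds for
blocks $I\in\B$ and $J\in\C$.

\begin{lemma}\label{lem:product}
Let $I,I'\in\B$, and suppose that some $p\in\U$ satisfies $\ell(I)\le p$ and
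$p+2\eps\ll r(I')$. Then
\[
\sum_{J\in\C}G_{I'J}F_{JI}=\delta_{I'I},
\]
with finitely many nonzero terms. The same holds with the roles of $M$ and $N$
exchanged.
\end{lemma}

\begin{proof}
Consider any $J\in\B(N)$ with $G_{I'J}F_{JI}\ne0$. By Lemma~\ref{lem:hom},
$r(I')-\eps\le r(J)\le r(I)+\eps$, so $J$ has the same type as $I$ and $I'$.
That lemma then gives $\ell(I')-\eps\le\ell(J)\le\ell(I)+\eps$, so $J\in\C$. By
Lemma~\ref{lem:sandwich}, $p\in I$, $p+\eps\in J$, and $p+2\eps\in I'$.

Therefore, if $p\in I$ and $p+2\eps\in I'$, our sum has the same nonzero terms
as the sum over all $J\in\B(N)$ containing $p+\eps$. The latter is the $(I',I)$
entry of $g_{p+\eps}f_p=\varphi_M(p,p+2\eps)$, which is $\delta_{I'I}$.
Otherwise our sum has no nonzero terms, and the hypothesis on $p$ forces
$I\ne I'$.
\end{proof}

\subsection{Completion of the Proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
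It suffices to match $\B$ with $\C$ for each shape, so we restrict $F$ and $G$
to $\B$ and $\C$. We represent each block by a point, in such a way that the
words ``long'' and ``close'' mean the same for points as for blocks. We then
check hypotheses (a) and (b) of the relevant proposition. We also check that
the matrices have finitely many nonzero entries in each column, so that they
define linear maps. Each check is written for one direction of the
interleaving, the other being symmetric.

\smallskip\noindent\emph{Upper blocks.}
Represent $I$ by $\ell(I)$, and use Proposition~\ref{prop:quadrants} with
$c=\infty$. Given $I\in\B$, choose $p\in I$. Every $J\in\C$ with
$\ell(J)\le\ell(I)+\eps$ contains $p+\eps$, so there are finitely many. This
gives (b) and the finiteness of columns. Lemma~\ref{lem:product} applies to all
$I,I'\in\B$, which gives (a).

\smallskip\noindent\emph{Lower blocks.}
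Represent $I$ by $-r(I)$, and use Proposition~\ref{prop:quadrants} with
$c=-4\eps$ and with the transposes $(G^T,F^T)$ in place of $(F,G)$. Negating
the points and transposing the matrices together preserve \eqref{eq:support}.
If $I\in\B$ is long, or if row $I$ of $G$ is nonzero, then $p+\eps\in I$ for
some $p\in\U$. Every $J\in\C$ with $r(I)\le r(J)+\eps$ contains this $p$, so
there are finitely many. This gives (b) and the finiteness of the columns of
$G^T$. If $I'\in\B$ is long, then Lemma~\ref{lem:product} applies to every
$I\in\B$, since $\ell(I)=(-\infty,-\infty)$. It says that $F^TG^T(I')=I'$,
which is (a).

\smallskip\noindent\emph{Strips.}
By symmetry we may assume that the type is $\mathbf{co}$. Represent
$[a,b)_\BL=\{p\in\U\mid a\le p_2<b\}$ by the point $(a,b)$, and use
Proposition~\ref{prop:strips}. Hypothesis (b) says that $M$ and $N$ are finite
dimensional at $(-t,t)$. If $F_{JI}\ne0$, then $p+\eps\in J$ for some $p\in I$,
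so $J_1\le I_1+\eps\le p_2+\eps<J_2$. The finiteness of columns thus follows
from (b). Hypothesis (a) is Lemma~\ref{lem:product} with $p=(-I_1,I_1)$.

\smallskip
In each case, keep the pivots that contain a long block. The union of these
matchings over all shapes covers every long block and pairs only close blocks.
\end{proof}

\section{Discussion}\label{sec:disc}

\paragraph{Other Classes of Modules.}
An $\eps$-interleaving of p.f.d.\ free $\R^2$-indexed modules is a pair of
mutually inverse matrices satisfying \eqref{eq:support}, with each generator
represented by its grade. Proposition~\ref{prop:quadrants} with $c=\infty$
therefore also gives the isometry theorem for these modules from \cite{BoL}.
The method uses one order on each of the two barcodes, so it controls exactly
two coordinates. Some restriction of this kind is unavoidable. Rectangles in
$\R^2$ have four coordinates, and for them $d_b$ can equal $3d_I>0$ \cite{Bj}.

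\paragraph{Single Morphism Stability.}
Once the decompositions are chosen and ties are broken, our matching of upper
blocks and of strips depends only on $f$. For lower blocks it uses $g$ as well.
So the argument does not settle a further problem posed in \cite{BoL}, which is
to find the best constant for open blocks when one is given only a single
morphism with small kernel and cokernel.

\end{document}
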